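\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ac}{\Psi^{\rm ac}}
\newcommand{\pp}{\Psi^{\rm pp}}
\newcommand{\out}{\Psi^{\rm out}_0}
\newcommand{\outh}{\widehat{\Psi}^{\rm out}_0}
\newcommand{\Hac}{\mathcal{H}_{\rm ac}}
\newcommand{\Hpp}{\mathcal{H}_{\rm pp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
{\Large\bf A Short Proof of the Long Time Asymptotics of\\[1mm]
Bohmian Trajectories in Potential Scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
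\end{center}
\vspace{5mm}
\begin{small}
\begin{center}{\bf Abstract.}\end{center}
R\"omer, D\"urr and Moser proved that almost every Bohmian trajectory in a short range potential is either a bound trajectory or a scattering trajectory with an asymptotic velocity, and they determined the distribution of that velocity. We give a short proof of their theorem. The velocity field is controlled by one integration by parts in Stone's formula, and the bound trajectories by the expected variation of one cutoff function. No eigenfunction expansion, mapping property of the wave operators, dispersive estimate or flux formula is used. The proof also shows that their decay hypothesis on the bound part of the wave function is automatically satisfied.
\end{small}

\section{Introduction}

Bohmian mechanics \cite{Bohm} assigns to a spinless particle a position $Q(t)\in\R^3$ that is guided by a wave function $\Psi_t$. In units with $\hbar=m=1$ the equations are
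\begin{equation}\label{eq.motion}
i\partial_t\Psi_t=H\Psi_t,\qquad H=H_0+V=-\tfrac12\Delta+V,\qquad
\dot Q=v^\Psi(Q,t):=\Im\frac{\nabla\Psi_t(Q)}{\Psi_t(Q)},
\end{equation}
and $Q(0)$ is random with density $|\Psi_0|^2$.

Suppose that $V$ has short range and that $\Psi_t=\ac_t+\pp_t$ consists of a scattering part and a bound part. R\"omer, D\"urr and Moser \cite{RDM} showed that the trajectories split accordingly, although the law of motion is not linear in $\Psi$. With probability $\|\ac_0\|^2$ the particle escapes and its velocity converges. With probability $\|\pp_0\|^2$ its distance from the origin grows sublinearly. Our purpose is to prove this more simply.

The idea is as follows. Since
\begin{equation}\label{eq.K}
\frac{d}{dt}\frac{Q}{t}=\frac1t\Big(v^\Psi(Q,t)-\frac Qt\Big),\qquad
v^\Psi(q,t)-\frac qt=\Im\frac{(\nabla-iq/t)\Psi_t(q)}{\Psi_t(q)},
\end{equation}
we want the last numerator to be $O(t^{-2})$ and the denominator to be of size $t^{-3/2}$ when $|q|\sim t$. Stone's formula writes $\ac_t$ as a superposition of spherical waves $r^{-1}e^{i(\lambda r-t\lambda^2/2)}$. On such a wave $\nabla-iq/t$ acts, up to small terms, as $t^{-1}\partial_\lambda$. So one integration by parts bounds the numerator, and for this the resolvent need only be Lipschitz in $\lambda$. For the denominator, convergence without a rate is enough. Thus we never have to estimate how fast $\ac_t$ approaches its outgoing asymptote, or to differentiate the Fourier transform of that asymptote.

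For the bound trajectories we show that a smooth cutoff $\chi(Q(t)/t^\theta)$ has finite expected variation in $t$. This needs only an upper bound on $|\Psi_t|$ and conservation of energy. We obtain a lower bound for the probability of each kind of trajectory, and the two bounds add up to one.

Asymptotic velocities were first studied in stochastic mechanics, by Shucker \cite{Shucker}, Biler \cite{Biler} and Carlen \cite{Carlen}. The proof in \cite{RDM} rests on pointwise estimates from \cite{TDM,DMP}. These require second derivatives of generalized eigenfunctions, a mapping lemma for the wave operator and a three-dimensional stationary phase lemma adapted to singular amplitudes. Bound trajectories are treated in \cite{RDM} by estimating the flux through a moving sphere. The extension to several noninteracting particles \cite{DKMR} also rests on eigenfunction expansions and stationary phase.

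Several of our ingredients are borrowed. The trapping argument in Subsection \ref{sec.scat} is that of \cite{RDM}, which follows \cite{Shucker}. Writing Stone's formula as an integral over all real $\lambda$ and taking a Fourier transform in $\lambda$ is familiar from work on dispersive estimates \cite{RS,Goldberg}. Expected variations along trajectories were used by Teufel and Tumulka \cite{TT} to simplify the proof of global existence. The identification of the limit law by weak convergence appears in Galvan \cite{Galvan}, where the existence of the asymptotic velocity is assumed.

Section \ref{sec.frame} fixes the setting and lists the results we quote. The theorem is stated in Section \ref{sec.result} and proved in Section \ref{sec.proof}. The appendix contains the proofs of two classical lemmata.

\section{Mathematical Framework}\label{sec.frame}

We write $\jp q=(1+q^2)^{1/2}$, $\|\cdot\|$ for the $L^2$ norm and $\widehat{\ }$ for the unitary Fourier transform.

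\begin{defi}
$V\in(V)_4$ means that $V\in L^2(\R^3)$ is real, is smooth outside a finite set, and satisfies $|V(q)|\le C_0\jp q^{-4-\eps_0}$ for some $C_0,\eps_0>0$ and all large $|q|$.
\end{defi}

Throughout, $V\in(V)_4$, and $H$ is the self-adjoint operator $H_0+V$ on $\mathcal D(H_0)=W^{2,2}(\R^3)$. We always assume that \emph{zero is neither an eigenvalue nor a resonance of $H$}. That is, $Hu=0$ has no nonzero solution with $\jp q^{-s}u\in L^2$ for all $s>\frac12$.

\subsection{Global Existence and Equivariance}\label{sec.equi}

As in \cite{RDM}, we quote the general existence theorem \cite[Corollary 3.2]{Berndl}, \cite[Corollary 4]{TT}, which in our setting says the following. Let $\Psi_0\in C^\infty(H):=\bigcap_n\mathcal D(H^n)$ be normalized, and let $\PP$ be the measure with density $|\Psi_0|^2$. Then $\Psi_t(q)$ is smooth away from the singularities of $V$, the trajectory $Q(t)$ exists for all $t$ for $\PP$-almost every $Q(0)$, and $Q(t)$ has density $|\Psi_t|^2$. The last property is called equivariance. Expectation with respect to $\PP$ is denoted by $\EE$.

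\subsection{Facts from Scattering Theory}\label{sec.facts}

We use two standard facts.
\begin{itemize}
\item[(F1)] The essential spectrum of $H$ is $[0,\infty)$. There are no positive eigenvalues, and there are finitely many negative ones, counted with multiplicity \cite[Section XIII.4, Theorems XIII.58 and XIII.10]{ReedSimon}.
\item[(F2)] $L^2=\Hac\oplus\Hpp$, the sum of the absolutely continuous and pure point subspaces of $H$. For each $\ac_0\in\Hac$ there is an outgoing asymptote $\out\in L^2$ with $\|e^{-iHt}\ac_0-e^{-iH_0t}\out\|\to0$ as $t\to\infty$ \cite{Ikebe}.
\end{itemize}
In particular $\|\outh\|=\|\ac_0\|$, and every element of $\Hpp$ is a finite sum of eigenfunctions with negative eigenvalues.

For $\Im\lambda\ge0$ we put
\[
(G_\lambda F)(q)=\int\frac{e^{i\lambda|q-y|}}{2\pi|q-y|}F(y)\,dy .
\]
When $\Im\lambda>0$, this operator is the free resolvent $(H_0-\lambda^2/2)^{-1}$.

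\section{Long Time Behavior of the Trajectories}\label{sec.result}

The class of scattering wave functions is that of \cite{RDM}.

\begin{defi}
$\mathcal C$ is the set of $\psi\in\Hac\cap C^\infty(H)$ with $\jp q^4H^n\psi\in L^2$ for $n=0,1,2,3$.
\end{defi}

\begin{thm}\label{thm}
Let $V\in(V)_4$, and assume that $H$ has no eigenvalue or resonance at zero. Let $\Psi_0=\ac_0+\pp_0$ be normalized, with $\ac_0\in\mathcal C$ and $\pp_0\in\Hpp$.
\begin{enumerate}
\item Almost every trajectory exists for all times.
\item The limit $v_\infty=\lim_{t\to\infty}Q(t)/t$ exists almost surely, and for Borel sets $A\subset\R^3$
\[
\PP(v_\infty\in A)=\int_A|\outh(k)|^2\,dk+\|\pp_0\|^2\,\mathbf 1_A(0).
\]
\item With probability $\|\ac_0\|^2$ the trajectory is a \emph{scattering trajectory}:
\[
v_\infty\ne0\quad\text{and}\quad v^\Psi(Q(t),t)=v_\infty+O(t^{-1/2}).
\]
With probability $\|\pp_0\|^2$ it is a \emph{bound trajectory}: $Q(t)=o(t^\theta)$ for every $\theta>0$.
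Moreover, for all $\eps>0$, $\gamma>0$ and $0<\beta\le\frac12$ there are $R,T,C>0$ such that
\begin{gather}
\Big|\PP\Big(|Q(t)|\le R\,(t/T)^{\frac1{1+\gamma}}\ \ \forall t\ge T\Big)-\|\pp_0\|^2\Big|<\eps,\label{eq.bound}\\
\Big|\PP\Big(|Q(t)|>R\,t/T\ \text{ and }\ |v^\Psi(Q(t),t)-v_\infty|<Ct^{-\beta}\ \ \forall t\ge T\Big)-\|\ac_0\|^2\Big|<\eps.\label{eq.scat}
\end{gather}
\end{enumerate}
\end{thm}

\begin{rem}
Theorem 1 of \cite{RDM} is the case $\pp_0=0$, $\beta=\frac12$. Theorem 2 of \cite{RDM} assumes in addition that $\pp_t$ and $\nabla\pp_t$ are $O(|q|^{-3/2-\alpha})$ uniformly in $t$, and it asserts (i), (ii), \eqref{eq.bound} and \eqref{eq.scat} for $\gamma<2\alpha$ and $\beta=\min\{\alpha,\frac12\}$. Both are therefore contained in Theorem \ref{thm}.
\end{rem}

Integrating the velocity shows that scattering trajectories become straight.

\begin{cor}\label{cor}
For every scattering trajectory and every $\tau>0$,
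\[
\sup_{T\le t\le T+\tau}\big|Q(t)-Q(T)-v_\infty(t-T)\big|=O(T^{-1/2})\qquad(T\to\infty).
\]
\end{cor}

\section{Proof}\label{sec.proof}

\subsection{Preparatory Lemmata}

Constants, and the meaning of ``large $|q|$'', are independent of $t$. We need one elementary inequality. Let $w\ge0$ satisfy $\jp yw\in L^1$ and $w(y)=O(|y|^{-4})$ at infinity; an example is $w=|V|$. Then
\begin{equation}\label{eq.conv}
\int\frac{\jp y\,w(y)}{|q-y|^j}\,dy\le\frac{C}{|q|^j}\qquad(j=1,2,\ |q|\text{ large}).
\end{equation}
Indeed, use $\jp yw\in L^1$ where $|q-y|\ge|q|/2$, and $\jp yw(y)\le C|q|^{-3}$ elsewhere.

The first two lemmata are classical. They are proved in the appendix.

\begin{lem}\label{lem.res}
Let $f\in L^1\cap L^2$. For each $\lambda\in\R$ the equation $u_\lambda=G_\lambda(f-Vu_\lambda)$ has a unique bounded continuous solution, and
\[
\|u_\lambda\|_\infty\le C,\qquad\|u_\lambda-u_\mu\|_\infty\le C|\lambda-\mu|\qquad(\lambda,\mu\in\R).
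\]
As $\eta\downarrow0$, $(H-E\mp i\eta)^{-1}f\to u_{\pm\sqrt{2E}}$ in the supremum norm, locally uniformly in $E>0$.
\end{lem}

\begin{lem}\label{lem.pp}
For every $N$ we have $|\pp_t(q)|+|\nabla\pp_t(q)|\le C_N|q|^{-N}$ for all $t$ and large $|q|$.
\end{lem}

The third lemma is the main step. It involves the unitary rescaling
\[
(D_t\phi)(k)=(it)^{3/2}e^{-itk^2/2}\phi(tk).
\]

\begin{lem}\label{lem.ac}
Let $\ac_0\in\mathcal C$. For $t\ge1$ and large $|q|$,
\begin{align}
|\ac_t(q)|&\le C\Big(\frac1{t^{3/2}}+\frac1{t|q|}\Big),\label{eq.size}\\
\Big|\Big(\nabla-i\frac qt\Big)\ac_t(q)\Big|&\le C\Big(\frac1{t|q|}+\frac1{|q|^2}\Big).\label{eq.grad}
\end{align}
The function $\outh$ has a continuous version $g$. As $t\to\infty$, $D_t\ac_t\to g$ in $L^2$ and uniformly on compact subsets of $\R^3\setminus\{0\}$.
\end{lem}

\begin{proof}
\emph{Spherical waves.} Put $f=(1+H)^2\ac_0$ and $w=|f|+|V|$. Both $\jp y^4f$ and $\jp y^4Hf$ lie in $L^2$, so $\jp yf\in L^1$. On the unit ball $B$ around a distant point $y$ we have $\Delta f=2(V-H)f$ with $V$ bounded. The interior Sobolev estimate therefore gives
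\[
|f(y)|\le C\big(\|f\|_{L^2(B)}+\|\Delta f\|_{L^2(B)}\big)\le C|y|^{-4}.
\]
Hence \eqref{eq.conv} holds for $w$.

Since $f\in\Hac$, Stone's formula and Lemma \ref{lem.res} give
\[
\ac_t=e^{-iHt}(1+H)^{-2}f=\frac1{2\pi i}\int_0^\infty\frac{e^{-iEt}}{(1+E)^2}\big(u_{\sqrt{2E}}-u_{-\sqrt{2E}}\big)\,dE .
\]
Substitute $\lambda=\pm\sqrt{2E}$ in the two terms and insert $u_\lambda=G_\lambda(f-Vu_\lambda)$. With $r=|q-y|$ and $\Phi=\lambda r-t\lambda^2/2$, the result is
\begin{equation}\label{eq.rep}
\ac_t(q)=\int_{\R^3}\int_\R\lambda\,h(\lambda,y)\,\frac{e^{i\Phi}}r\,d\lambda\,dy,\qquad
h(\lambda,y):=\frac{f(y)-V(y)u_\lambda(y)}{4\pi^2i\,(1+\lambda^2/2)^2}.
\end{equation}
By Lemma \ref{lem.res}, $h$ is Lipschitz in $\lambda$, and
\begin{equation}\label{eq.h}
|h|+|\partial_\lambda h|\le C\jp\lambda^{-4}w(y).
\end{equation}
We have $(\lambda-r/t)e^{i\Phi}=\frac it\partial_\lambda e^{i\Phi}$, so an integration by parts yields
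\begin{equation}\label{eq.ibp}
\Big|\int_\R\Big(\lambda-\frac rt\Big)\,b\,e^{i\Phi}\,d\lambda\Big|\le\frac1t\int_\R|\partial_\lambda b|\,d\lambda\le\frac{Cw(y)}t
\qquad\text{for }b=h\text{ and for }b=\lambda h.
\end{equation}

\emph{The gradient.} With the unit vector $\omega=(q-y)/r$,
\[
\Big(\nabla_q-i\frac qt\Big)\frac{e^{i\Phi}}r=\Big[i\omega\Big(\lambda-\frac rt\Big)-i\frac yt-\frac\omega r\Big]\frac{e^{i\Phi}}r .
\]
Insert this in \eqref{eq.rep}. Estimate the first term by \eqref{eq.ibp} with $b=\lambda h$, and the other two by \eqref{eq.h}:
\[
\Big|\Big(\nabla-i\frac qt\Big)\ac_t(q)\Big|\le C\int\Big(\frac{1+|y|}{tr}+\frac1{r^2}\Big)w(y)\,dy .
\]
Now \eqref{eq.conv} gives \eqref{eq.grad}. (The differentiation under the integral holds in the sense of distributions, by \eqref{eq.h} and Fubini's theorem. This suffices, because $\ac_t$ is smooth for large $|q|$.)

\emph{The wave function.} By \eqref{eq.ibp} with $b=h$ and by \eqref{eq.conv}, replacing the factor $\lambda$ in \eqref{eq.rep} by $r/t$ causes an error of at most $C/(t|q|)$. What remains is $t^{-1}\iint he^{i\Phi}d\lambda\,dy$, and here the $\lambda$-integral is a free Schr\"odinger evolution in the single variable $r$. To use this, put
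\[
m(\rho,y)=\frac i{\sqrt{2\pi}}\int_\R e^{i\lambda\rho}h(\lambda,y)\,d\lambda .
\]
By the Schwarz inequality, Plancherel's theorem and \eqref{eq.h},
\[
\int|m(\rho,y)|\,d\rho\le C\|\jp\rho\,m(\cdot,y)\|_{L^2(\R)}\le Cw(y),
\]
so $m\in L^1(\R\times\R^3)$. The kernel of the one-dimensional free propagator now gives
\begin{equation}\label{eq.main}
\ac_t(q)=(it)^{-3/2}\iint e^{i(|q-y|-\rho)^2/2t}\,m(\rho,y)\,d\rho\,dy+O\Big(\frac1{t|q|}\Big).
\end{equation}
This proves \eqref{eq.size}. For $q=tk$ the phase satisfies
\[
\Big|\frac{(|tk-y|-\rho)^2}{2t}-\frac{tk^2}2+k\cdot y+|k|\rho\Big|\le\frac{(|y|+|\rho|)^2}{2t}.
\]
By \eqref{eq.main} and dominated convergence, $D_t\ac_t$ therefore tends, locally uniformly in $k\neq0$, to the continuous function
\[
g(k)=\iint e^{-ik\cdot y-i|k|\rho}\,m(\rho,y)\,d\rho\,dy .
\]
Finally, as in Dollard \cite{Dollard}, $D_te^{-iH_0t}\out$ is the Fourier transform of $e^{iy^2/2t}\out(y)$, which tends to $\outh$ in $L^2$. By (F2), also $D_t\ac_t\to\outh$ in $L^2$. Thus $g=\outh$ almost everywhere.
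\end{proof}

\subsection{Scattering Trajectories}\label{sec.scat}

By Lemmata \ref{lem.pp} and \ref{lem.ac}, the full wave function satisfies
\begin{equation}\label{eq.lim}
D_t\Psi_t\to g\qquad\text{uniformly on compact subsets of }\R^3\setminus\{0\}.
\end{equation}
By equivariance, $K(t):=Q(t)/t$ has density $|D_t\Psi_t|^2$. Consider the open set $\Omega=\{k\ne0: g(k)\ne0\}$, and let $\mathrm S$ be the event that $K(t)$ converges to a point of $\Omega$.

Let $L\subset\Omega$ be compact. For $k\in L$ and $t$ beyond some $T_L$, \eqref{eq.lim} gives $|\Psi_t(tk)|\ge ct^{-3/2}$ with $c>0$, while \eqref{eq.grad} and Lemma \ref{lem.pp} give $|\nabla\Psi_t(tk)-ik\Psi_t(tk)|\le Ct^{-2}$. Hence, by \eqref{eq.K},
\begin{equation}\label{eq.vel}
|\dot Q(t)-K(t)|=t\,|\dot K(t)|\le C_Lt^{-1/2}\qquad\text{whenever }t\ge T_L\text{ and }K(t)\in L .
\end{equation}
On $\mathrm S$ we may take for $L$ a small closed ball around $v_\infty$. Integration of $\dot K$ gives $K(t)-v_\infty=O(t^{-1/2})$, and then $\dot Q(t)-v_\infty=O(t^{-1/2})$. So every trajectory in $\mathrm S$ is a scattering trajectory.

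To estimate $\PP(\mathrm S)$, let $L\subset\Omega$ be any compact set, and choose $\delta>0$ such that its closed $\delta$-neighborhood $L'$ lies in $\Omega$. Let $T\ge T_{L'}$ be so large that $2C_{L'}T^{-1/2}<\delta$, and suppose that $K(T)\in L$. By \eqref{eq.vel}, the length of the path of $K$ from time $T$ until it first leaves $L'$ is at most $2C_{L'}T^{-1/2}<\delta$. So $K$ never leaves $L'$, has finite length, and converges in $L'$. Consequently
\[
\PP(\mathrm S)\ge\lim_{T\to\infty}\PP(K(T)\in L)=\int_L|g|^2\,dk .
\]
Letting $L$ increase to $\Omega$, we obtain
\begin{equation}\label{eq.PS}
\PP(\mathrm S)\ge\|g\|^2=\|\ac_0\|^2 .
\end{equation}

\subsection{Bound Trajectories}

Fix $0<\theta\le\frac12$, and let $\mathrm B_\theta$ be the event that $|Q(t)|\le2t^\theta$ for all large $t$. Choose a smooth $\chi:\R^3\to[0,1]$ that equals $1$ for $|q|\le1$ and $0$ for $|q|\ge2$, and put
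\[
Y(t)=\chi\big(Q(t)/t^\theta\big).
\]
The derivative $\dot Y$ vanishes unless $Q(t)$ lies in the shell $A_t=\{t^\theta\le|q|\le2t^\theta\}$. There $|\dot Y|\le Ct^{-\theta}(|\dot Q|+1)$ for $t\ge1$. For large $t$, \eqref{eq.size} and Lemma \ref{lem.pp} give $|\Psi_t|\le Ct^{-1-\theta}$ on $A_t$, hence $\|\Psi_t\|_{L^2(A_t)}\le Ct^{-1+\theta/2}$. Also $\|\nabla\Psi_t\|\le C(\|H\Psi_0\|+1)$ for all $t$. By equivariance and the Schwarz inequality,
\[
\EE|\dot Y(t)|\le Ct^{-\theta}\int_{A_t}|\Psi_t|\big(|\nabla\Psi_t|+|\Psi_t|\big)\,dq\le Ct^{-1-\theta/2}.
\]
This is integrable at infinity. So almost surely $Y(t)$ has a limit $Y_\infty\in[0,1]$, and if $Y_\infty>0$ then $\mathrm B_\theta$ occurs.

As $t\to\infty$, the norm of $\pp_t$ outside the ball $|q|\le t^\theta$ tends to zero by Lemma \ref{lem.pp}. The norm of $\ac_t$ inside this ball equals that of $D_t\ac_t$ on $|k|\le t^{\theta-1}$, which tends to zero because $D_t\ac_t$ converges in $L^2$. Therefore
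\begin{equation}\label{eq.PB}
\PP(\mathrm B_\theta)\ge\EE Y_\infty=\lim_{t\to\infty}\EE Y(t)\ge\lim_{t\to\infty}\int_{|q|\le t^\theta}|\Psi_t|^2\,dq=\|\pp_0\|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm}}

Since $\Psi_0\in C^\infty(H)$, part (i) is the theorem quoted in Subsection \ref{sec.equi}.

We turn to (iii). The events $\mathrm S$ and $\mathrm B_\theta$ are disjoint, and $\|\ac_0\|^2+\|\pp_0\|^2=1$. So equality holds in \eqref{eq.PS} and \eqref{eq.PB}, and $\mathrm B_\theta$ is the complement of $\mathrm S$ up to a null set. Taking $\theta=\frac12,\frac13,\dots$, we see that almost every trajectory outside $\mathrm S$ is bound. This proves the first two assertions of (iii).

For \eqref{eq.bound} and \eqref{eq.scat} take $R=C=n$ and $T=n^2$, with $n\in\mathbb N$. The two events in question are disjoint, as one sees at $t=T$. A scattering trajectory belongs to the event in \eqref{eq.scat} for all large $n$, because $R/T\to0$ and $C,T\to\infty$. A bound trajectory belongs to the event in \eqref{eq.bound} for all large $n$, because
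\[
R\,(t/T)^{\frac1{1+\gamma}}\ge R\,(t/T)^\theta\ge t^\theta\qquad\text{for }t\ge T\text{ and }\theta=\min\big\{\tfrac1{1+\gamma},\tfrac12\big\}.
\]
By dominated convergence the two probabilities tend to $\|\pp_0\|^2$ and $\|\ac_0\|^2$ as $n\to\infty$.

It remains to prove (ii). By (iii), $v_\infty$ exists almost surely and vanishes with probability $\|\pp_0\|^2$. If $\varphi$ is continuous with compact support in $\R^3\setminus\{0\}$, then by \eqref{eq.lim}
\[
\EE\varphi(v_\infty)=\lim_{t\to\infty}\EE\varphi(K(t))=\lim_{t\to\infty}\int\varphi\,|D_t\Psi_t|^2\,dk=\int\varphi\,|\outh|^2\,dk .
\]
This determines the law of $v_\infty$ away from the origin. \hfill$\Box$

\section{Appendix}

The Fredholm argument below goes back to Ikebe \cite{Ikebe}, and the decay of $(G_\lambda V)^2$ at high energy to Zemach and Klein \cite{ZK}; see also \cite{Goldberg}.

\begin{proof}[Proof of Lemma \ref{lem.res}]
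For $F\in L^1\cap L^2$ and $\Im\lambda,\Im\mu\ge0$, the explicit kernel shows that $G_\lambda F$ is continuous and
\begin{equation}\label{eq.G}
\|G_\lambda F\|_\infty\le C(\|F\|_{L^1}+\|F\|),\qquad\|(G_\lambda-G_\mu)F\|_\infty\le|\lambda-\mu|\,\|F\|_{L^1}.
\end{equation}
Thus $G_\lambda f$ and the operator $G_\lambda V$ are bounded and Lipschitz in $\lambda$, on the space of bounded continuous functions. It suffices to show that $(1+G_\lambda V)^{-1}$ exists and is uniformly bounded for real $\lambda$. By \eqref{eq.G}, it is then also bounded and Lipschitz in a strip $0\le\Im\lambda<\eta_0$. All claims follow with $u_\lambda=(1+G_\lambda V)^{-1}G_\lambda f$, since for nonreal $\lambda^2$ the resolvent identity gives $u_\lambda=(H-\lambda^2/2)^{-1}f$.

We first show that $G_\lambda V$ is compact and that $(G_\lambda V)^2\to0$ in norm as $\lambda\to\pm\infty$. By \eqref{eq.G} we may assume for this that $V\in C_0^\infty$. Compactness then follows from the Arzel\`a--Ascoli theorem. If the support of $V$ has diameter $\ell$, we may cut off the kernel of $G_\lambda$ in $VG_\lambda V$ at distance $\ell$. Convolution with the truncated kernel is the Fourier multiplier
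\[
2\int_0^\ell e^{i\lambda r}\,\frac{\sin(|\xi|r)}{|\xi|}\,dr,
\]
whose modulus is at most $4\ell/|\lambda|$ by an integration by parts. Hence $\|VG_\lambda Vu\|\le C|\lambda|^{-1}\|u\|_\infty$. As $VG_\lambda Vu$ is supported in the support of $V$, \eqref{eq.G} gives $\|(G_\lambda V)^2u\|_\infty\le C|\lambda|^{-1}\|u\|_\infty$.

So the inverse exists and is uniformly bounded for large $|\lambda|$. By the Fredholm alternative and continuity in $\lambda$, it remains to show that a bounded solution of $u=-G_\lambda Vu$ with real $\lambda$ vanishes. Such a $u$ solves $Hu=\frac12\lambda^2u$ as a distribution, and $u=O(|q|^{-1})$ by \eqref{eq.conv}. For $\lambda=0$ our assumption on zero energy gives $u=0$.

For $\lambda\ne0$ put $F=Vu$, and note that $\jp y^2F\in L^1$. Since $\int\bar F\,G_\lambda F=-\int V|u|^2$ is real,
\[
0=\iint\bar F(q)\,\frac{\sin(\lambda|q-y|)}{2\pi|q-y|}\,F(y)\,dq\,dy=\pi\lambda\int_{S^2}|\widehat F(\lambda\omega)|^2\,d\omega .
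\]
Thus $\widehat F(\lambda\omega)=0$ for every unit vector $\omega$. For $\omega=q/|q|$ and $r=|q-y|$ we have $0\le r-|q|+\omega\cdot y\le y^2/(2|q|)$. Therefore, by \eqref{eq.conv},
\[
2\pi|u(q)|=\Big|\int\Big(\frac{e^{i\lambda r}}r-\frac{e^{i\lambda(|q|-\omega\cdot y)}}{|q|}\Big)F(y)\,dy\Big|
\le\int\Big(\frac{|y|}{r|q|}+\frac{|\lambda|y^2}{2|q|^2}\Big)|F(y)|\,dy=O(|q|^{-2}).
\]
So $u\in L^2$, and the equation gives $u\in\mathcal D(H)$. Since $H$ has no positive eigenvalues, $u=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.pp}]
By (F1) it suffices to treat one eigenfunction $\phi$, with eigenvalue $-\kappa^2/2$ and $\kappa>0$. It lies in $W^{2,2}$, so it is bounded, and $\phi=-G_{i\kappa}V\phi$. The kernel of $G_{i\kappa}$ and its gradient are integrable and decay exponentially. Splitting the integral at $|q-y|=|q|/2$ gives, for large $|q|$,
\[
|\phi(q)|+|\nabla\phi(q)|\le Ce^{-\kappa|q|/2}+C|q|^{-4}\sup_{|y|\ge|q|/2}|\phi(y)| .
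\]
Each application of this inequality gains four powers of decay.
\end{proof}

\end{document}
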